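# Entanglement of Purification and the Wedge Cross Section from Realignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a functional of a bipartite density matrix, based on the realignment of matrix indices, that involves no search over purifications. We prove that it bounds the entanglement of purification from below, even after regularization. For a random tensor network on any finite graph with a unique entanglement wedge, it equals the entanglement wedge cross section up to a constant. If the cross section is also unique, the error falls as a power of the bond dimension. This proves the conjecture $E_P=E_W$ for all such networks, both for one copy and for asymptotically many. For a single random tensor the bound stays sharp across the wedge transition, where it gives an explicit crossover formula.

## I. Introduction and Summary

The Ryu–Takayanagi formula [1] relates the entropy of a boundary region to the area of a minimal surface. A mixed state $\rho=\rho_{AB}$ singles out a second area, the entanglement wedge cross section $E_W$. It was conjectured in [2,3] to equal the entanglement of purification [4],

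$$
E_P(\rho)=\min_{\psi}S(AA'),\tag{1}
$$

where $\psi$ runs over all purifications on $AA'BB'$. A geometric purification gives $E_P\lesssim E_W$. The difficulty is to exclude every other purification.

Tamaoka [5] proposed to avoid this minimization and read $E_W$ from $\rho$ itself. He defined the odd entanglement entropy $S_o$ through the partial transpose, obtained $S_o-S(\rho)=E_W$ from conformal blocks in two dimensions, and conjectured the relation in general. Random tensor networks [6] allow such proposals to be tested on any geometry. There the odd moments are dominated by saddles that break replica symmetry [7,8]. Their continuation gives $S_o-S(\rho)\simeq I(A:B)/2$, which is generally smaller than $E_W$.

The strongest positive results we know of are due to Akers, Faulkner, Lin and Rath. They recently proved that the reflected entropy [9] obeys $S_R=2E_W+O(1)$ in every network with a unique wedge [10]. This does not determine $E_P$, since $E_P\ge S_R/2$ can fail [11]. They had earlier proved the Rényi bound $E_P\ge S_R^{(2)}/2$ [12]. It gives $E_P=E_W$ when a certain triway cut [13] consists of the minimal surface and the cross section. That condition already fails in an open range of parameters for one tensor, and is expected to fail generically in the continuum limit [12]. For one copy of one tensor, $E_P$ can instead be bounded through the entanglement of formation [14].

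Is there a functional of $\rho$ that gives $E_W$ on every geometry and also controls all purifications? For random tensor networks we show that there is. The construction replaces partial transposition by realignment.

Let us state the results. In section III we define a *realignment entropy* $S_{\rm re}(\rho)$ and set

$$
\mathcal E(\rho)\equiv S_{\rm re}(\rho)+\tfrac12S(\rho).\tag{2}
$$

We compare it with

$$
E_P^\infty(\rho)=\lim_{k\to\infty}\frac{E_P(\rho^{\otimes k})}{k},\qquad
E_R(\rho)=\tfrac12S(\rho)+\tfrac12\inf_\psi\big[S(A|A')+S(B|B')\big].\tag{3}
$$

The first is the entanglement cost of preparing $\rho$ with a vanishing rate of communication [4]. It can be smaller than $E_P$ [15]. The second is the $R$-correlation of Levin and Smith, who showed that it is additive and at most $E_P^\infty$ [16].

**Theorem 1.** *Every finite-dimensional bipartite state satisfies $0\le\mathcal E\le E_R\le E_P^\infty\le E_P$.*

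**Theorem 2.** *Consider a random tensor network with bond dimensions $\lceil D^{w_e}\rceil$ on a fixed weighted graph with a unique entanglement wedge. There are constants $K,\eta>0$ such that, with probability $1-O(1/D)$,*

$$
E_W-K\;\le\;\mathcal E\;\le\;E_R\;\le\;E_P^\infty\;\le\;E_P\;\le\;E_W+D^{-\eta}.\tag{4}
$$

*If the minimal cross section is unique, $K$ can be replaced by $D^{-\eta}$.*

For a connected wedge, $E_W$ grows like $\log D$. The graph is arbitrary, so it may discretize a bulk slice of any dimension, with or without a horizon. Besides the conjecture of [2,3], Eq. (4) establishes for these networks the relation $E_R=E_W$, which was argued in [17] using geometric purifications.

Section IV proves Theorem 2 and extends it at leading order to links that are not maximally entangled. Section V treats the wedge transition, where $E_P$ need not equal the cross section of either wedge. Our holographic statements concern tensor networks, and we do not claim a proof for continuum CFTs.

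## II. Entanglement wedge cross section

Take a finite graph with three boundary vertices $A,B,C$ and $n\ge1$ bulk vertices, each joined by a path to the boundary. Multiple edges are allowed. An edge $e$ has a fixed weight $w_e>0$ and carries a normalized maximally entangled state $\Phi_e$ of local dimension $D_e=\lceil D^{w_e}\rceil$. The network state is

$$
|\Psi\rangle=\Big(\bigotimes_{v\ \rm bulk}\langle T_v|\Big)\bigotimes_e|\Phi_e\rangle,\qquad
\rho=\frac{{\rm Tr}_C|\Psi\rangle\langle\Psi|}{\langle\Psi|\Psi\rangle}.\tag{5}
$$

The $T_v$ have independent standard complex Gaussian entries. After normalization this is the Haar ensemble of [6]. The *area* of a set of edges is $\sum\log D_e$, the analogue of ${\rm Area}/4G_N$.

A set $U$ of bulk vertices defines a cut, made of the edges that leave $U\cup\{A,B\}$. The *entanglement wedge* $W$ is the set whose cut has the least total weight. Until section V we assume that it is unique. We call its cut $\gamma$ and put $D_\gamma=\prod_{e\in\gamma}D_e$.

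The *wedge graph* is the subgraph induced on $W\cup\{A,B\}$. Within it every vertex is connected to $A$ or $B$, since any other component could be removed from $W$ without increasing the cut. We define

$$
E_W=\min\{\text{area of a cut of the wedge graph separating }A\text{ from }B\}.\tag{6}
$$

The edges of $\gamma$ are absent from the wedge graph, so the cross section may end anywhere on $\gamma$. We call it unique if only one such cut has the least weight.

Cutting the network along $\gamma$ gives

$$
|\Psi\rangle=(V\otimes V')|\Phi_\gamma\rangle,\qquad \Phi_\gamma=\bigotimes_{e\in\gamma}\Phi_e.\tag{7}
$$

Here $V:\mathcal H_\gamma\to\mathcal H_{AB}$ is the contraction of the wedge, and $V':\mathcal H_\gamma\to\mathcal H_C$ is that of its exterior.

Fix $c\in(0,1)$ smaller than every nonzero difference between the total weights of two sets of edges. For large $D$, two sets of different weight then differ in area by at least $c\log D$. In particular $\log D_e\ge c\log D$. The constants $K$ and those in $O(\cdot)$ depend only on the weighted graph, and may change from line to line.

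## III. Definition and Properties of $S_{\rm re}$ & $\mathcal E$

### A. Realignment and a generalized entropy

Let $d_A,d_B$ be the local dimensions and $d=d_Ad_B$. The realignment [18] of an operator $X$ on $\mathcal H_{AB}$ is defined by $\langle ik|X^R|jl\rangle=\langle i_Aj_B|X|k_Al_B\rangle$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Then

$$
\|X^R\|=\max_{\|M\|_2=\|M'\|_2=1}\big|{\rm Tr}\,X(M\otimes M')\big|\;\le\;\|X\|_2\;\le\;\sqrt d\,\|X\|.\tag{8}
$$

Let $Z(z)$ be a family of operators on $\mathcal H_{AB}$, bounded on the strip $0\le{\rm Re}\,z\le1$ and holomorphic in a neighborhood of it. We call $Z$ a *probe* for $\rho$ if, for all real $y$,

$$
{\rm Tr}\,\rho Z(0)=1,\qquad \|Z(iy)\|\le1,\qquad \|Z(1+iy)^R\|\le1.\tag{9}
$$

The realignment entropy is

$$
S_{\rm re}(\rho)\equiv\sup_{\text{probes }Z}{\rm Re}\,{\rm Tr}\,\rho Z'(0).\tag{10}
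$$

This maximizes a linear function over a convex set, and refers only to $\mathcal H_{AB}$. Subsection D reduces the probes that we need to a finite semidefinite program.

### B. A bound on all purifications

*Proof of Theorem 1.* We use complex interpolation, a standard tool for entropy inequalities [19]. Take any purification, with Schmidt decomposition

$$
|\psi\rangle=\sum_k\sqrt{\lambda_k}\,|\alpha_k\rangle_{AA'}|\beta_k\rangle_{BB'},\qquad \lambda_k>0.
$$

By shrinking $A'$ and $B'$ we may assume that the marginals $\psi_{A'}$ and $\psi_{B'}$ are invertible. With powers taken on the support, define

$$
|\phi(z)\rangle=\psi_{A'}^{-z/4}\,\psi_{B'}^{-z/4}\,\psi_{AA'}^{z/2}\,|\psi\rangle,\qquad
f(z)=\langle\phi(\bar z)|Z(z)|\phi(z)\rangle,\tag{11}
$$

where $Z$ is a probe. The function $f$ is holomorphic and bounded on the strip. On ${\rm Re}\,z=0$ the vectors have unit norm, so $|f|\le1$ there.

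For the other boundary, regard $\alpha_k$ and $\beta_k$ as matrices whose rows are labelled by $A$ and $B$, respectively. Put

$$
\mu=\sum_k\lambda_k\alpha_k^\dagger\alpha_k=\psi_{A'}^T,\qquad \nu=\sum_k\lambda_k\beta_k^\dagger\beta_k=\psi_{B'}^T .
$$

Tracing out $A'B'$ gives

$$
f(z)=\sum_{k,l}(\lambda_k\lambda_l)^{\frac{1+z}2}\,
{\rm Tr}\Big[Z(z)\big(\alpha_k\mu^{-z/2}\alpha_l^\dagger\otimes\beta_k\nu^{-z/2}\beta_l^\dagger\big)\Big].\tag{12}
$$

On ${\rm Re}\,z=1$ we have

$$
\sum_{k,l}\lambda_k\lambda_l\,\big\|\alpha_k\mu^{-z/2}\alpha_l^\dagger\big\|_2^2
={\rm Tr}\big[\mu\,\mu^{-\bar z/2}\mu\,\mu^{-z/2}\big]={\rm Tr}\,\mu=1,\tag{13}
$$

and likewise for $\beta$ and $\nu$. Apply (8) to each term of (12), and then the Cauchy–Schwarz inequality to the sum. This gives $|f(z)|\le\|Z(z)^R\|\le1$.

By the three-lines theorem, $|f|\le1$ on the whole strip. Since $f(0)=1$, it follows that ${\rm Re}\,f'(0)\le0$. The operator $Z(0)$ is a contraction with expectation value one in $\psi$, so both $Z(0)$ and $Z(0)^\dagger$ fix $\psi$. Differentiating (11) therefore gives

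$$
f'(0)={\rm Tr}\,\rho Z'(0)-S(AA')+\tfrac12S(A')+\tfrac12S(B').
$$

Because $S(AA')=S(BB')$, we obtain

$$
S_{\rm re}(\rho)\le\tfrac12\big[S(A|A')+S(B|B')\big].\tag{14}
$$

Hence $\mathcal E\le E_R$.

For completeness we include a proof of the known inequality $E_R\le E_P^\infty$ [16]. In any purification of $\rho^{\otimes k}$, subadditivity gives $S(A')+S(B')\ge kS(\rho)$. The chain rule and strong subadditivity then give

$$
\begin{aligned}
2S(A_1\cdots A_kA')&\ge kS(\rho)+\sum_i\big[S(A_i|A_{<i}A')+S(B_i|B_{<i}B')\big]\\
&\ge kS(\rho)+\sum_i\big[S(A_i|A_{\ne i}A')+S(B_i|B_{\ne i}B')\big]\;\ge\;2kE_R(\rho).
\end{aligned}
$$

Product purifications give $E_P^\infty\le E_P$. Finally, $Z(z)=\rho^{z/2}$ is a probe by (8), and it has ${\rm Tr}\,\rho Z'(0)=-S(\rho)/2$. Thus $\mathcal E\ge0$. ∎

### C. Pure states and product states

Let $\rho$ be the pure state $\sum_k\sqrt{p_k}\,|kk\rangle$, and take

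$$
Z(z)=\sum_{k,l}(p_kp_l)^{(1-z)/2}|kk\rangle\langle ll|.
$$

On ${\rm Re}\,z=0$ it has rank one and norm one. On ${\rm Re}\,z=1$ its realignment is diagonal, with nonzero entries of modulus one. So $Z$ is a probe, and ${\rm Tr}\,\rho Z'(0)=S(\rho_A)$. Since $E_P\le S(\rho_A)$, Theorem 1 gives $\mathcal E=S(\rho_A)$.

For a product state, $E_P=0$ and hence $\mathcal E=0$. The combination $S_o-S$ takes the same values in these two cases. Unlike $\mathcal E$, it can be negative on other states [5].

### D. Probes built from one operator

**Lemma 1.** *Let $a$ be Hermitian with $\|a\|\le1$, and suppose that $\rho$ annihilates its $-1$ eigenspace. For $0<t\le1/2$,*

$$
S_{\rm re}(\rho)\ge-\log\big(\|a^R\|+2t\sqrt d\big)-\log(1/t)\;{\rm Tr}\Big[\rho\,\frac{1-a}{1+a}\Big],\tag{15}
$$

*where that eigenspace is omitted from the trace.*

*Proof.* By replacing $a$ with $(1-\delta)a$ and letting $\delta\to0$, we may assume $\|a\|<1$. Put $r=\|a^R\|+2t\sqrt d$ and

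$$
Z(z)=r^{-z}\,\frac{t^z+a}{1+t^za}.
$$

Then $Z(0)=1$, and $Z(iy)$ is unitary. For $|u|=t$, the operator

$$
\frac{u+a}{1+ua}-a=\frac{u(1-a^2)}{1+ua}
$$

has norm at most $2t$. Hence $\|Z(1+iy)^R\|\le1$ by (8), and $Z$ is a probe. Its derivative is $Z'(0)=-\log r+(\log t)(1-a)/(1+a)$. ∎

For fixed $t$ and a fixed upper bound on $\|a^R\|$, optimizing (15) amounts to minimizing ${\rm Tr}\,\rho(1+a)^{-1}$ under norm constraints. This is a semidefinite program of size polynomial in $d$. All the lower bounds below come from (15).

## IV. Random tensor networks

We need an operator that acts almost as the identity on the support of $\rho$, has norm at most one, and has a small realignment. We obtain it by centering the tensors of the wedge.

The centering decomposition is that of [10]. That paper also contains the level-set argument used in Lemma 2(a), the estimate on $V^\dagger V$, and the moment bound (22) at fixed order. We rederive these because we need two further facts. One is that the centered operator is close to a projector in *operator* norm. The other is a bound on moments whose order grows with $D$.

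### A. Replica sums

For permutations $g,h$ of $m$ replicas, let $\ell(g,h)$ be $m$ minus the number of cycles of $g^{-1}h$. This is the Cayley metric. An assignment of permutations to the vertices of a graph has energy

$$
H=\sum_{e=vv'}\ell(g_v,g_{v'})\log D_e.\tag{16}
$$

Put $N=\lfloor D^{c/(2n)}\rfloor$.

**Lemma 2.** *Consider a graph made of edges of the network. It has two terminals carrying fixed permutations $g_\pm$, and at most $n$ other vertices, each connected to a terminal. Let $L=\ell(g_-,g_+)$, and let $\mathcal A$ be the least area of a cut between the terminals.*

*(a) Suppose the cut of least weight is unique, and let $g_v^*$ be the permutation of the terminal on the same side as $v$. Then*

$$
H\ge L\mathcal A+c\log D\,\max_v\ell(g_v,g_v^*).
$$

*(b) For $m\le N$ we have $\sum_{\{g_v\}}e^{-H}\le\Omega\,e^{-L\mathcal A}$, with $\Omega=K^m$. If the cut is unique, we can take $\Omega=e^{n/2}$.*

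*Proof.* (a) Let $R_j=\{v:\ell(g_-,g_v)\le j\}$. By the triangle inequality, $H$ is at least the sum over $j\ge0$ of the areas of the boundaries of $R_j$. For $j<L$ the set $R_j$ separates the terminals, so it contributes at least $\mathcal A$.

Suppose $v$ lies on the side of the terminal carrying $g_-$, and take $j<\ell(g_-,g_v)$, so that $v\notin R_j$. If $j<L$, then $R_j$ is not the minimal cut, and it contributes at least $\mathcal A+c\log D$. If $j\ge L$, then $R_j$ contains both terminals but not $v$. Its boundary is then nonempty and contributes at least $c\log D$. Summing over $j$ proves the bound for $v$. Exchanging the terminals treats the other side.

(b) If the cut is unique, we bound the maximum in (a) below by $1/n$ times the sum. This gives $e^{-H}\le e^{-L\mathcal A}\prod_vN^{-2\ell(g_v,g_v^*)}$. Each vertex contributes

$$
\sum_gN^{-2\ell(g,{\rm id})}=\prod_{j=1}^{m-1}\Big(1+\frac j{N^2}\Big)\le e^{1/2}.
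$$

In general, put

$$
\delta_v=\ell(g_-,g_v)+\ell(g_v,g_+)-L\ge0,\qquad h_v=\ell(g_-,g_v)-\tfrac12\delta_v.
$$

The distances from $g_v$ to $g_-$ and $g_+$ are $h_v+\delta_v/2$ and $L-h_v+\delta_v/2$. The triangle inequality, applied to both, gives

$$
\ell(g_v,g_{v'})\ge|h_v-h_{v'}|+\tfrac12|\delta_v-\delta_{v'}|.
$$

The function $h$ equals $0$ and $L$ at the terminals. Integrating over its level sets shows that the first term contributes at least $L\mathcal A$ to $H$. The function $\delta$ vanishes at both terminals. Following a path to a terminal shows that the second term contributes at least $\frac c2\log D\,\max_v\delta_v$. Thus $e^{-H}\le e^{-L\mathcal A}\prod_vN^{-\delta_v}$.

Let $m_i$ be the cycle lengths of $g_-^{-1}g_+$, and let $G$ be an $N\times N$ standard complex Gaussian matrix. By Wick's theorem,

$$
\sum_{g_v}N^{-\delta_v}=\mathbb E\prod_i\frac1N{\rm Tr}\Big(\frac{GG^\dagger}N\Big)^{m_i}\le\frac{\mathbb E\|G\|^{2m}}{N^m}\le K^m.
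$$

The last step uses $m\le N$ and the standard tail bound $\Pr[\|G\|>K(\sqrt N+r)]\le4e^{-r^2}$ [20]. Taking the product over the vertices proves (b). ∎

### B. The centered wedge operator

Let $|\Psi_W\rangle=(V\otimes1)|\Phi_\gamma\rangle$. This is the network state of the wedge, with the outer ends of $\gamma$ as its third boundary vertex. At each $v\in W$ write $|T_v\rangle\langle T_v|=1+\Delta_v$. Expanding gives

$$
|\Psi_W\rangle\langle\Psi_W|=\sum_{U\subseteq W}\omega_U,
$$

where the Hermitian operator $\omega_U$ contains $\Delta_v$ for $v\in U$ and the identity for $v\in W\setminus U$. Define $X_U=D_\gamma{\rm Tr}_\gamma\,\omega_U$ and $Y_U=D_\gamma{\rm Tr}_{AB}\,\omega_U$. Then

$$
VV^\dagger=\sum_UX_U,\qquad (V^\dagger V)^T=\sum_UY_U,\qquad Y_\emptyset=1.\tag{17}
$$

Let $\Pi(g)$ be the operator that permutes the replicas. Wick's theorem gives $\mathbb E(|T_v\rangle\langle T_v|)^{\otimes m}=\sum_g\Pi(g)$. By inclusion–exclusion, $\mathbb E\,\Delta_v^{\otimes m}$ is the same sum restricted to permutations without fixed points. An edge whose ends carry $g$ and $h$ contributes $D_e^{-\ell(g,h)}$. Therefore

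$$
\mathbb E\,{\rm Tr}\big[\omega_U^{\otimes m}\;\Pi(g_A)\otimes\Pi(g_B)\otimes\Pi(g_\gamma)\big]=\sum_{\{g_v\}}e^{-H},\tag{18}
$$

where $g_v$ has no fixed points for $v\in U$, and $g_v={\rm id}$ for $v\in W\setminus U$. A permutation without fixed points has at most $m/2$ cycles, so its distance from the identity is at least $m/2$.

**Lemma 3.** *Let $P$ be the projector onto the range of $V$, and let $\epsilon=2^{n+1}D^{-c/4}$. With probability $1-O(1/D)$,*

$$
\|V^\dagger V-1\|\le\epsilon,\qquad\|V'^\dagger V'-1\|\le\epsilon,\qquad\|X_W-P\|\le\epsilon,\tag{19}
$$

$$
\|X_W^R\|\le\sqrt{D_\gamma}\;e^{-E_W+\zeta}.\tag{20}
$$

*Here $0\le\zeta=O(1)$ in general, and $\zeta=O(N^{-1}\log D)$ if the cross section is unique.*

*Proof.* Let $m$ be even and let $\tau$ be an $m$-cycle. For (19), merge $A$ and $B$ into one terminal, and let the outer ends of $\gamma$ be the other. Every proper subset of $W$ has a heavier cut than $W$. So Lemma 2(a) applies with $\mathcal A=\log D_\gamma$ and with all of $W$ on the side of $AB$.

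The moment $\mathbb E\,{\rm Tr}X_U^m$ is $D_\gamma^m$ times (18), with $g_A=g_B=\tau$ and $g_\gamma={\rm id}$. If $U\ne W$, some vertex carries the identity, at distance $m-1\ge m/2$ from $g_v^*=\tau$.

The moment $\mathbb E\,{\rm Tr}Y_U^m$ is given in the same way, with $g_A=g_B={\rm id}$ and $g_\gamma=\tau$. If $U\ne\emptyset$, some vertex is at distance at least $m/2$ from $g_v^*={\rm id}$.

In both cases $L=m-1$, so

$$
\mathbb E\,{\rm Tr}X_U^m\ \ (U\neq W),\quad \mathbb E\,{\rm Tr}Y_U^m\ \ (U\ne\emptyset)\quad\le\quad(m!)^n\,D_\gamma\,D^{-cm/2}.\tag{21}
$$

Take $m$ fixed and large. By Markov's inequality, all these operators have norm at most $D^{-c/4}$ with probability $1-O(1/D)$. Equation (17) then gives

$$
\|VV^\dagger-P\|=\|V^\dagger V-1\|\le\epsilon/2,\qquad \|X_W-VV^\dagger\|\le\epsilon/2.
$$

The estimate on $V^\dagger V$ applies equally to $V'$, because every proper superset of $W$ has a heavier cut. This proves (19).

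For (20), use the operator Schmidt decomposition $X_W=\sum_i\sigma_iM_i\otimes M_i'$ with orthonormal Hermitian factors. The $\sigma_i$ are the singular values of $X_W^R$. Choose

$$
g_A=(12)(34)\cdots(m{-}1\;m),\qquad g_B=(23)(45)\cdots(m\;1),\qquad g_\gamma={\rm id}.
$$

Then ${\rm Tr}[X_W^{\otimes m}\,\Pi(g_A)\otimes\Pi(g_B)]=\sum_i\sigma_i^m$ and $\ell(g_A,g_B)=m-2$.

In (18) with $U=W$, no permutation on $W\cup\{A,B\}$ has a fixed point. The edges of $\gamma$ therefore contribute a factor of at most $D_\gamma^{-m/2}$. The remaining edges form the wedge graph. All terms are positive, so we may drop the restriction on fixed points and apply Lemma 2(b) with terminals $A,B$ and $\mathcal A=E_W$. For $m\le N$ this gives

$$
\mathbb E\|X_W^R\|^m\le D_\gamma^{m/2}\,e^{-(m-2)E_W}\,\Omega.\tag{22}
$$

Now take $m$ to be the largest even integer not exceeding $N$. By Markov's inequality, (20) holds with probability at least $1-1/D$, with $\zeta=(2E_W+\log\Omega+\log D)/m$. ∎

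### C. Agreement with the cross section

*Proof of Theorem 2.* We work on the event of Lemma 3, with $D$ so large that $\epsilon\le1/4$.

*Lower bound.* In Lemma 1 take

$$
a=\frac{X_W}{1+\epsilon},\qquad t=\frac{e^{-E_W}}{D\sqrt d}.
$$

By (19), $\|a\|\le1$ and $\|a-P\|\le2\epsilon$. Hence $a\ge-1/2$, and

$$
\frac{1-a}{1+a}\le2(1-a)\le2(1-P)+4\epsilon.
$$

By (20), $\|a^R\|+2t\sqrt d\le\sqrt{D_\gamma}\,e^{-E_W+\zeta}(1+2/D)$. Also $\log(1/t)=O(\log D)$ and $1/D\le\epsilon$. So every state $\rho$ on $AB$ satisfies

$$
\mathcal E(\rho)\ge E_W-\zeta-\tfrac12\big[\log D_\gamma-S(\rho)\big]-K\log D\,\big[\epsilon+{\rm Tr}\,\rho(1-P)\big].\tag{23}
$$

For the network state, (7) gives ${\rm Tr}\,\rho(1-P)=0$. Equations (7) and (19) give $\|\rho\|\le(1+O(\epsilon))/D_\gamma$, so $S(\rho)\ge\log D_\gamma-O(\epsilon)$. Therefore

$$
\mathcal E\ge E_W-\zeta-O(\epsilon\log D).
$$

*Upper bound.* We use the geometric purification of [2,3,12]. By the polar decomposition of $V'$, the vector $(1\otimes\sqrt{V'^\dagger V'})|\Psi_W\rangle$, once normalized, is an exact purification of $\rho$. By (19) it lies within $O(\epsilon)$ of the normalized $\Psi_W$.

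Fix a minimal cross section. Assign each leg of $\gamma$ to $A'$ or $B'$ according to the side on which its inner end lies. Only the edges of the cross section then join $AA'$ to $BB'$, so $\Psi_W$ has Schmidt rank at most $e^{E_W}$. All dimensions are polynomial in $D$, so the Fannes–Audenaert continuity bound [21] gives

$$
E_P\le E_W+O(\epsilon\log D).
$$

Together with Theorem 1, the two bounds prove Theorem 2 for any $\eta<\min\{c/4,\,c/(2n)\}$. ∎

### D. Links with non-flat spectra

Maximally entangled links model fixed-area states, and more general links model fluctuating areas [22]. Replace each $\Phi_e$ by a pure state $\varphi_e$ of dimension $D^{O(1)}$. Assume that its Schmidt probabilities lie in the range $D^{-w_e\pm o(1)}$, except for a set of total probability $o(1)$. Tensor powers of any fixed entangled state are an example.

**Corollary.** *If the wedge is unique, then $\mathcal E$, $E_R$, $E_P^\infty$ and $E_P$ all equal $E_W+o(\log D)$, with probability tending to one.*

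*Proof.* Discard the exceptional Schmidt vectors and renormalize. This gives links $\tilde\varphi_e$ and network states $\tilde\Psi$ and $\tilde\rho$. Since $\mathbb E|T_v\rangle\langle T_v|=1$,

$$
\mathbb E\|\Psi-\tilde\Psi\|^2=\big\|\textstyle\bigotimes_e\varphi_e-\bigotimes_e\tilde\varphi_e\big\|^2\to0.
$$

Restrict each edge to the support of $\tilde\varphi_e$. Then $\tilde\Psi=(V\otimes V')\bigotimes_{e\in\gamma}\tilde\varphi_e$. We still define $\Psi_W$ with a maximally entangled state on $\gamma$.

Let $D_e$ now denote the Schmidt rank for $e\in\gamma$, and the inverse of the largest Schmidt probability for the other edges. Both are $D^{w_e+o(1)}$, so areas change by $o(\log D)$. In (18), an edge contributes the product of $\sum_ip_i^{\,j}$ over the cycle lengths $j$ of $g_v^{-1}g_{v'}$. This lies between $0$ and $D_e^{-\ell(g_v,g_{v'})}$. So (18) holds as an upper bound, which is all that the proof of Lemma 3 uses.

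It follows that $\|\tilde\Psi\|\to1$ and $\|\rho-\tilde\rho\|_1\to0$ in probability. Moreover, $\tilde\rho$ is supported in $P$ and $\|\tilde\rho\|\le D^{o(1)}/D_\gamma$. Hence ${\rm Tr}\,\rho(1-P)\to0$ and $S(\rho)\ge\log D_\gamma-o(\log D)$, and (23) gives the lower bound.

The upper bound of subsection C applies to $\tilde\rho$ with error $o(\log D)$. It passes to $\rho$ because $E_P$ changes by $o(\log d)$ under a vanishing change in trace norm [4]. ∎

## V. The wedge transition

Suppose now that several wedges have the least weight. By submodularity of cuts, there is a smallest one $W_-$ and a largest one $W_+$. The proof of (23) used only that the wedge is better than its proper subsets. The upper bound used only that it is better than its proper supersets. The formula $S(\rho)=\log D_\gamma-o(\log D)$ remains valid [6]. So, with probability tending to one,

$$
E_W(W_-)-o(\log D)\le\mathcal E\le E_P\le E_W(W_+)+o(1).\tag{24}
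$$

For a single tensor we can locate $E_P$ within this interval. Let $\rho$ be the marginal of a Haar random state on $ABC$, with $2\le d_A\le d_B$. The transition occurs at $d_C\sim d$, where the two wedges have cross sections $0$ and $\log d_A$. Let $\langle\cdot\rangle$ denote the average over the $d$ eigenvalues $x$ of the matrix $d\cdot\rho$, so that $\langle x\rangle=1$. With $(y)_+=\max(y,0)$, define

$$
F=\min_{0\le s\le1}\Big[1-2s^2+\big\langle(2s-\sqrt x)_+^2\big\rangle\Big].\tag{25}
$$

**Theorem 3.** *There is a universal constant $K$ such that, with probability at least $1-e^{-d}$,*

$$
F\log d_A-\tfrac12\big[\log d-S(\rho)\big]-K\le\mathcal E\le E_P\le F\log d_A+2\log2.\tag{26}
$$

*Proof.* Put $\xi=\min(\sqrt x,2s)$. The bracket in (25) has derivative $4(s-\langle\xi\rangle)$, which vanishes at $s=0$ and is nonnegative at $s=1$. A minimizer $s$ therefore satisfies

$$
\langle\xi\rangle=s,\qquad F=1+p-2s^2,\qquad p\equiv\langle\xi^2\rangle.\tag{27}
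$$

*Upper bound.* Write $\rho=\rho_1+\rho_2$, where $\rho_1$ has the eigenvectors of $\rho$ and eigenvalues $\xi^2/d$. Then ${\rm Tr}\,\rho_1=p$. Purify $\rho_1$ canonically, as $|\sqrt{\rho_1}\rangle$, and purify $\rho_2$ entirely inside $B'$. Superpose the two branches with orthogonal labels in both $A'$ and $B'$. The result purifies $\rho$.

If $p>0$, the normalized first branch has Schmidt rank at most $d_A^2$. Its squared overlap with the vectorized identity $|1\rangle/\sqrt d$ is $s^2/p$, and that vector is a product across $AA':BB'$. So its largest Schmidt probability is at least $s^2/p$, and its entropy is at most $\log2+2(1-s^2/p)\log d_A$. The second branch has entropy at most $\log d_A$, and the labels add at most $\log2$. The total is at most

$$
\big[2(p-s^2)+1-p\big]\log d_A+2\log2=F\log d_A+2\log2.
$$

*Lower bound.* If $s>0$, let $a$ have the eigenvectors of $\rho$ and eigenvalues $\xi/s-1\in[-1,1]$. The value $-1$ occurs only on the kernel of $\rho$, and $a$ is traceless by (27). For $x>0$ we have $sx/\xi=s\xi+(x-\xi^2)/2$, as one checks in the two cases of the minimum. Hence

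$$
{\rm Tr}\Big[\rho\,\frac{1-a}{1+a}\Big]=2s^2-p=1-F.\tag{28}
$$

If $s=0$, expanding (25) at small $s$ shows that $q={\rm rank}(\rho)/d$ is at most $1/2$. In this case take $a=1$ on the support and $a=-q/(1-q)$ on the kernel. Again $a$ is a traceless contraction, and (28) holds with $F=1$.

Given the spectrum, $a=Qa_0Q^\dagger$ with $a_0$ fixed and $Q$ a Haar random unitary. Fix Hermitian $M,M'$ of unit Hilbert–Schmidt norm. As a function of $Q$, ${\rm Tr}\,a(M\otimes M')$ has mean zero and Lipschitz constant $\Lambda=2$ in that norm. By concentration on the unitary group [23], it exceeds $r$ with probability at most $e^{-(d-2)r^2/(24\Lambda^2)}\le e^{-dr^2/192}$.

Since $a$ is Hermitian, the maximum in (8) is attained on Hermitian $M,M'$. It is at most twice the maximum over $1/4$-nets of the two real unit spheres, and these nets can be chosen with at most $9^{d_A^2+d_B^2}$ pairs [20]. A union bound gives $\|a^R\|\le K\sqrt{d_B/d_A}$ with probability at least $1-e^{-d}$. Lemma 1 with $t=1/d_A$ now yields

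$$
S_{\rm re}\ge-\tfrac12\log(d_B/d_A)-(1-F)\log d_A-K.
$$

Adding $S(\rho)/2$ proves the claim. ∎

Let $d_A\to\infty$ with $d_C/d\to\kappa\in(0,\infty)$. The distribution of $x$ tends to the Marchenko–Pastur law. It has upper edge $(1+\kappa^{-1/2})^2$, second moment $1+1/\kappa$, and an atom of mass $(1-\kappa)_+$ at zero. The deficit $\log d-S(\rho)\le\log\langle x^2\rangle$ stays bounded. Thus

$$
\frac{\mathcal E}{\log d_A},\quad\frac{E_P^\infty}{\log d_A},\quad\frac{E_P}{\log d_A}\;\longrightarrow\;F(\kappa)\tag{29}
$$

in probability, where $F(\kappa)$ is (25) evaluated on this law.

For $\kappa\le1/2$, Eq. (25) gives $F=1$, the value of the connected wedge. For $\kappa>1/2$, small $s$ gives $F<1$. Also $F=2\,{\rm Var}(\xi)+1-p>0$, because $x$ is not constant. So $E_P$ lies strictly between the two cross sections, and the uniqueness assumption in Theorem 2 cannot simply be dropped.

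For $\kappa\ge3$, Hölder's inequality $\langle\sqrt x\rangle\ge\langle x^2\rangle^{-1/2}$ shows that $\sqrt x\le2\langle\sqrt x\rangle$ on the whole support. Since $\langle\xi\rangle/s$ is nonincreasing in $s$, the minimizer is then $s=\langle\sqrt x\rangle$, and $F=2-2\langle\sqrt x\rangle^2$. The canonical purification attains this value, so $E_P=S_R$ at leading order. The value agrees with the reflected entropy found in [24]. Away from the transition, Theorem 2 and [10] give $E_P=S_R/2$ instead.

## VI. Discussion

The bound also constrains the optimal purifications. Equation (14) can be rewritten as

$$
S(AA')\ge\mathcal E(\rho)+\tfrac12I(A':B').
$$

Suppose the wedge and its cross section are unique. Then, on the event of Theorem 2, every purification within $\delta$ of the optimum has $I(A':B')\le2\delta+4D^{-\eta}$. The absence of correlation between the purifiers was seen for geometric purifications in [17]. Here it follows for all of them.

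The argument uses high moments of the tensors, and some such input is necessary. Random stabilizer networks obey the same Ryu–Takayanagi formula but have $E_P\simeq I(A:B)/2$ [3].

Several questions remain open. Theorem 1 makes no reference to networks, so a proof of $E_P\gtrsim E_W$ in a regulated holographic CFT would follow from a boundary operator with the properties of $X_W$. We have not constructed one. We also do not know the analogue of (25) for a general graph, or whether $\mathcal E=E_R$ for all states. Finally, the precision of Theorem 2 suggests adding bulk matter and determining the order-one correction to $E_P$.
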